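\documentclass{amsart}
\usepackage{amssymb,amsmath,eucal}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
\newcommand{\idealin}{\unlhd}
\newcommand{\ms}{\mathrel{::}}
\newcommand{\iip}{ideal intersection property}
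\newcommand{\fup}{faithful unique pseudo-expectation property}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Direct Construction of Cartan Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitts proved that a regular inclusion $\D\subseteq\C$ of $C^*$-algebras, with
$\D$ abelian, has a Cartan envelope exactly when it has the \fup. He also
characterized these inclusions by ideal intersection conditions, and showed that
the envelope is unique and minimal. We give a short, self-contained proof of all
these statements, treating unital and non-unital inclusions together. The
envelope is obtained by representing the normalizers as weighted partial
permutation matrices and adjoining to $\C$ the diagonals of its elements.
Uniqueness and minimality follow from a single universal property.
\end{abstract}

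\maketitle
\tableofcontents

\section{Introduction}

The work of Kumjian~\cite{Ku} and Renault~\cite{Re} provides groupoid
coordinates for a $C^*$-algebra containing a Cartan subalgebra. Many regular
abelian subalgebras $\D\subseteq\C$ are not Cartan, because they are not maximal
abelian or admit no conditional expectation. To study them, Pitts introduced
pseudo-expectations~\cite{PI}, which take values in the injective envelope
$I(\D)$, and Cartan envelopes~\cite{PII}, which are minimal Cartan inclusions
generated by $\D\subseteq\C$. The basic theorem of the subject says that a
Cartan envelope exists if and only if there is only one pseudo-expectation and
it is faithful. The theorem also expresses this condition through the relative
commutant of $\D$, and asserts that the envelope is unique and minimal. The
unital case is~\cite[Theorem~5.2]{PII}. The general case is the characterization
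theorem in~\cite[Section~3]{PsC}, where these inclusions are named
\emph{pseudo-Cartan}.

The only earlier proof of the general case that we know is the one
in~\cite{PsC}. For existence, it replaces $\D$ by its relative commutant, adjoins
units, applies the unital theorem, and cuts the result down. The unital theorem
in turn builds on the structure theory of~\cite{PI}, and the reduction is
delicate because unitization does not preserve normalizers. For uniqueness, an
isomorphism is built on semigroups of intertwiners and then extended by an
argument from~\cite{PII}. For minimality, the partial automorphisms given by
normalizers are extended to $I(\D)$, and results of~\cite{BFPR} on quotients by
regular ideals are applied.

Our purpose is to prove the full statement, Theorem~\ref{main} below, without
any of this. Beyond textbook $C^*$-algebra theory, we use only the injectivity,
rigidity and commutativity of $I(\D)$. There are three main steps.
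\begin{itemize}
\item A computation with the commutators $dv-vd$ shows that the value of a
pseudo-expectation $E$ at a normalizer $v$ is controlled by the restriction of
$E$ to the relative commutant (Lemma~\ref{key}). This replaces the analysis of
fixed point ideals and Frol\'{\i}k decompositions.
\item In the GNS representations of the states $\rho\circ E$, with $\rho$ a
character of $I(\D)$, the normalizers are weighted partial permutation matrices.
We show that $\C$ and the diagonals of its elements already generate a Cartan
envelope (Proposition~\ref{exist}). No quotient is needed, and no partial
automorphism has to be extended to $I(\D)$.
\item A Cartan package is compared with a Cartan envelope inside their direct
sum. This shows that the first maps uniquely onto the second
(Proposition~\ref{universal}), which gives both uniqueness and minimality.
\end{itemize}

Several ingredients come from earlier work; we credit them here and prove them
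below. The states $\rho\circ E$ are Pitts' strongly compatible states, and the
use of GNS representations of compatible states, together with an atomic MASA,
goes back to his embedding theorem~\cite[Sections~4 and~5]{PI}.
Lemma~\ref{normalizer} is~\cite[Proposition~2.1]{PN}. The unital versions of
Lemmas~\ref{abelian} and~\ref{faithful} are due to Pitts and
Zarikian~\cite{PZ}. The two conclusions of Corollary~\ref{keycor} correspond
to~\cite[Theorem~3.5]{PI} and~\cite[Theorem~6.9]{PII}; another approach to
uniqueness of pseudo-expectations, through aperiodicity, is in~\cite{KM}.
Lemma~\ref{generate} has a counterpart in~\cite[Section~3]{PsC}, and obtaining a
homomorphism from its graph is a familiar device. Our contribution is the
commutator argument, the direct verification that the diagonal construction is
an envelope, and the derivation of the universal property.

Section~\ref{found} fixes terminology and proves what we need about
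pseudo-expectations. Section~\ref{envelopes} constructs the envelope and proves
the theorem.

\section{Foundations}\label{found}

\subsection{Terminology and Notation}
We follow the terminology of~\cite{PsC}. Ideals are closed and two-sided. An
\emph{inclusion} $(\C,\D)$ consists of a $C^*$-algebra $\C$ and an abelian
$C^*$-subalgebra $\D$. Neither algebra is assumed unital or separable, and $\D$
need not contain an approximate unit for $\C$. We write $\D^c$ for the relative
commutant of $\D$ in $\C$. The \emph{normalizers} are the elements of
\[\N(\C,\D):=\{v\in\C: v\D v^*\cup v^*\D v\subseteq\D\};\]
this set contains $\D$ and is closed under products and adjoints. The inclusion
$(\C,\D)$
\begin{itemize}
\item is \emph{regular} if $\cspan\N(\C,\D)=\C$;
\item has the \emph{\iip} if every non-zero ideal of $\C$ meets $\D$
non-trivially;
\item is \emph{weakly non-degenerate} if $0$ is the only $x\in\C$ with
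$x\D=\D x=\{0\}$;
\item is \emph{Cartan} if it is regular, $\D^c=\D$, and there is a faithful
conditional expectation of $\C$ onto $\D$.
\end{itemize}
A $*$-homomorphism between the larger algebras of two inclusions is
\emph{regular} if it carries normalizers to normalizers. A positive map $F$ is
\emph{faithful} if $F(x^*x)=0$ implies $x=0$.

We abbreviate ``contractive and completely positive'' to \emph{ccp}. By the
multiplicative domain theorem~\cite[Proposition~1.5.7]{BO}, if $F$ is ccp,
$h=h^*$ and $F(h^2)=F(h)^2$, then $F(hx)=F(h)F(x)$ and $F(xh)=F(x)F(h)$ for all
$x$. In particular, a ccp map is a bimodule map over any $C^*$-subalgebra on
which it is multiplicative. We use this without further comment.

\begin{lemma}\label{normalizer}
Let $(\C,\D)$ be an inclusion and $v\in\N(\C,\D)$. Then $v^*v\in\D^c$ and
$v^*v\D\subseteq\D$.
\end{lemma}
\begin{proof}
Put $h:=v^*v$, so that $h\D h\subseteq\D$, and let $(e_\lambda)$ be a positive
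contractive approximate unit for $\D$. The positive element
$e_\lambda he_\lambda$ has square $e_\lambda(he_\lambda^2h)e_\lambda\in\D$, so it
belongs to $\D$. For $d\in\D$ we have $(hd)(hd)^*\in\D$, whence
$e_\lambda hd\to hd$. Thus $hd=\lim e_\lambda he_\lambda d\in\D$. Applying this
to $d^*$ and taking adjoints gives $dh=\lim de_\lambda he_\lambda=hd$.
\end{proof}

\subsection{Pseudo-Expectations}
Let $\tilde\D$ be $\D$ if $\D$ is unital, and its unitization otherwise. Fix an
injective envelope $(I(\D),\iota)$ for $\tilde\D$. We need the following
standard facts; see~\cite{Ha} and~\cite[Theorem~2.4 and Corollary~2.18]{HP}.
\begin{itemize}
\item[(I1)] $I(\D)$ is a unital abelian $C^*$-algebra and
$\iota:\tilde\D\to I(\D)$ is a unital $*$-monomorphism.
\item[(I2)] Let $\E_1\subseteq\E_2$ be $C^*$-algebras with a common unit. Every
unital completely positive map $\E_1\to I(\D)$ has a unital completely positive
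extension to $\E_2$. If $\E_2$ is abelian, every unital $*$-homomorphism
$\E_1\to I(\D)$ extends to a $*$-homomorphism on $\E_2$.
\item[(I3)] The identity is the only unital completely positive map of $I(\D)$
into itself which fixes $\iota(\tilde\D)$ pointwise.
\end{itemize}

A \emph{pseudo-expectation} for $(\C,\D)$ is a ccp map $E:\C\to I(\D)$ with
$E|_\D=\iota|_\D$. The inclusion has the \emph{\fup} if it has exactly one
pseudo-expectation and that map is faithful. The next lemma removes the units
from (I2) and (I3); after it, unitizations play no further role.

\begin{lemma}\label{inj}
Let $(\C,\D)$ be an inclusion.
\begin{enumerate}
\item\label{inj1} For arbitrary $C^*$-algebras $\E_1\subseteq\E_2$, every ccp
map $\E_1\to I(\D)$ has a ccp extension to $\E_2$. If $\E_2$ is abelian, every
$*$-homomorphism $\E_1\to I(\D)$ extends to a $*$-homomorphism on $\E_2$.
\item\label{inj2} If $J\idealin\C$ and $J\cap\D=\{0\}$, then some
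pseudo-expectation for $(\C,\D)$ vanishes on $J$. If $\C$ is abelian, it may be
chosen to be a $*$-homomorphism.
\item\label{inj3} $(I(\D),\iota(\D))$ has the \iip.
\item\label{inj4} A ccp map $F:I(\D)\to I(\D)$ which fixes $\iota(\D)$ pointwise
is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{inj1} Adjoin a new unit to both algebras and extend the given map
unitally. This preserves multiplicativity, and it preserves complete positivity
(see~\cite[Proposition~2.2.1]{BO}; the case of unital $\E_1$ is immediate). Now
use (I2).

\eqref{inj2} Apply part~\eqref{inj1} to the copy of $\D$ in $\C/J$.

\eqref{inj3} Let $K\idealin I(\D)$ meet $\iota(\D)$ trivially. Since $\D$ is an
essential ideal of $\tilde\D$, $K$ meets $\iota(\tilde\D)$ trivially. Applying
(I2) to the copy of $\tilde\D$ in $I(\D)/K$ gives a map as in (I3) which vanishes
on $K$. So $K=\{0\}$.

\eqref{inj4} We have $(1-F(1))\iota(\D)=\{0\}$, so $F(1)=1$ by
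part~\eqref{inj3}. Now use (I3).
\end{proof}

\begin{lemma}\label{abelian}
If $\B$ is abelian and $(\B,\D)$ has the \iip, then $(\B,\D)$ has exactly one
pseudo-expectation, and it is a $*$-monomorphism.
\end{lemma}
\begin{proof}
By Lemma~\ref{inj}\eqref{inj2} there is a multiplicative pseudo-expectation
$\gamma$. Its kernel meets $\D$ trivially, so $\gamma$ is one-to-one. If $F$ is
any pseudo-expectation, extend $F\circ\gamma^{-1}$ from $\gamma(\B)$ to a ccp map
on $I(\D)$. The extension is the identity by Lemma~\ref{inj}\eqref{inj4}, so
$F=\gamma$.
\end{proof}

\begin{lemma}\label{faithful}
Suppose $(\C,\D)$ has the \fup, with pseudo-expectation $E$. Then $E|_{\D^c}$ is
a $*$-monomorphism, so $\D^c$ is abelian. Moreover, $(\E,\D)$ has the \iip\ for
every $C^*$-algebra $\E$ with $\D\subseteq\E\subseteq\C$.
\end{lemma}
\begin{proof}
For such $\E$, every pseudo-expectation for $(\E,\D)$ extends to $\C$, and so
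equals $E|_\E$. Thus Lemma~\ref{inj}\eqref{inj2} shows that $E$ vanishes on any
ideal of $\E$ meeting $\D$ trivially, and that ideal is zero by faithfulness.
Next let $h=h^*\in\D^c$ and take $\E=C^*(\D\cup\{h\})$, which is abelian. The
same lemma gives $E(h^2)=E(h)^2$. Hence $E|_{\D^c}$ is a $*$-homomorphism; being
faithful, it is one-to-one.
\end{proof}

\subsection{The Value of a Pseudo-Expectation at a Normalizer}
In this subsection $(\C,\D)$ is an inclusion, $\I$ is an abelian $C^*$-algebra,
and $E:\C\to\I$ is a ccp map. We assume that $j:=E|_\D$ is a $*$-monomorphism and
that $(\I,j(\D))$ has the \iip. By Lemma~\ref{inj}\eqref{inj3}, every
pseudo-expectation is such a map.

\begin{lemma}\label{key}
Let $v\in\N(\C,\D)$ and $z\in\I$. Suppose $zj(k)=0$ for every $k\in\D$ such that
$vk\in\D^c$. Then $zE(v)=0$.
\end{lemma}
\begin{proof}
For $d\in\D$, put $y:=dv-vd$. Since $\I$ is abelian, $E(y)=0$. By
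Lemma~\ref{normalizer}, both
\[vy^*=vv^*d^*-vd^*v^*\quad\text{and}\quad
y^*y=v^*d^*dv-(v^*d^*v)d-d^*(v^*dv)+d^*v^*vd\]
belong to $\D$. Therefore
\begin{equation}\label{comm}
E(v)\,j(y^*y)=E(vy^*y)=j(vy^*)\,E(y)=0.
\end{equation}
Let $K\idealin\I$ be generated by $zE(v)$, and suppose $k\in\D$ has $j(k)\in K$.
By~\eqref{comm}, $k^*y^*yk=0$. So $yk=0$, that is, $d(vk)=(vk)d$. As $d$ was
arbitrary, $vk\in\D^c$, and the hypothesis gives $zj(k)=0$. Then $j(k)$
annihilates $K$ while belonging to it, so $k=0$. The \iip\ now gives $K=\{0\}$.
\end{proof}

\begin{corollary}\label{keycor}\hfill
\begin{enumerate}
\item\label{keycor1} If $(\C,\D)$ is regular and the ccp map $E':\C\to\I$ agrees
with $E$ on $\D^c$, then $E'=E$.
\item\label{keycor2} If $E$ is multiplicative on $\D^c$, then
$\bigl(E(v^*v)-|E(v)|^2\bigr)E(v)=0$ for every $v\in\N(\C,\D)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fix $v\in\N(\C,\D)$, and let $k$ denote any element of $\D$ with $vk\in\D^c$.

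\eqref{keycor1} For $z:=E(v)-E'(v)$ we have $zj(k)=E(vk)-E'(vk)=0$.
Lemma~\ref{key}, applied to $E$ and to $E'$, gives $zE(v)=0=zE'(v)$. So $z^2=0$,
whence $z=0$. The normalizers have dense span, so $E=E'$.

\eqref{keycor2} For $z:=E(v^*v)-|E(v)|^2$ we have
$z\,|j(k)|^2=E((vk)^*(vk))-|E(vk)|^2=0$. So $zj(k)=0$, and Lemma~\ref{key}
applies.
\end{proof}

\section{Cartan Envelopes}\label{envelopes}

We begin with the definitions from~\cite{PII,PsC}.

\begin{definition}
Let $(\C,\D)$ be a regular inclusion. A \emph{Cartan package}
$(\A,\B\ms\alpha)$ for $(\C,\D)$ consists of a Cartan inclusion $(\A,\B)$, with
faithful conditional expectation $\Delta$, and a regular $*$-monomorphism
$\alpha:\C\to\A$ such that
\[\alpha(\D)\subseteq\B,\qquad \B=C^*(\Delta(\alpha(\C))),\qquad
\A=C^*(\alpha(\C)\cup\B).\]
It is a \emph{Cartan envelope} if, in addition, $(\B,\alpha(\D))$ has the \iip.
\end{definition}

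The following lemma describes the algebras generated in this way. It will be
used once for existence and once for the universal property.

\begin{lemma}\label{generate}
Let $(\C,\D)$ be a regular inclusion, let $\M$ be a $C^*$-algebra containing
$\C$, and let $\Delta$ be a conditional expectation of $\M$ onto an abelian
$C^*$-subalgebra $\P$. Suppose that
\begin{equation}\label{inv}
v^*v\in\P\quad\text{and}\quad\Delta(v^*xv)=v^*\Delta(x)v
\qquad(v\in\N(\C,\D),\ x\in\C).
\end{equation}
Put $\B:=C^*(\Delta(\C))$ and $\A:=C^*(\C\cup\B)$. Then
\[\D\subseteq\B,\qquad \N(\C,\D)\subseteq\N(\A,\B),\qquad \A=\cspan\C\B.\]
Consequently $(\A,\B)$ is regular and $\Delta(\A)=\B$.
\end{lemma}
\begin{proof}
Fix $v\in\N(\C,\D)$ and put $h:=v^*v=\Delta(v^*v)\in\B$. The case $v\in\D$ shows
that $\D\subseteq\B$. Recall that $vh^{1/n}\to v$, and that $h^{1/n}$ is a limit
of polynomials in $h$ without constant term. In particular, $v$ belongs to the
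closed right $\B$-module $X:=\overline{v\B}$. For $x\in\C$, since $vv^*\in\P$,
\[\Delta(x)vh=vv^*\Delta(x)v=v\Delta(v^*xv)\in X.\]
Hence $\Delta(x)v=\lim\Delta(x)vh^{1/n}\in X$, and so $\Delta(x)X\subseteq X$. As
$\Delta(\C)$ is self-adjoint and generates $\B$, we obtain $\B X\subseteq X$.
Thus
\[\B v\subseteq\overline{v\B}\quad\text{and}\quad
v^*\B v\subseteq\overline{h\B}\subseteq\B.\]
The same holds for $v^*$, so $v\in\N(\A,\B)$.

By regularity, $\B\C\subseteq\cspan\C\B$, so $\cspan\C\B$ is a $C^*$-algebra. It
contains $v=\lim vh^{1/n}$ and $\Delta(v)=\lim h^{1/n}\Delta(v)$ for every
normalizer $v$, and hence equals $\A$. Finally, the products $vb$ with
$v\in\N(\C,\D)$ and $b\in\B$ normalize $\B$ and have dense span in $\A$, and
$\Delta(vb)=\Delta(v)b\in\B$.
\end{proof}

We now construct the envelope.

\begin{proposition}\label{exist}
Let $(\C,\D)$ be a regular inclusion such that $\D^c$ is abelian and both
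$(\C,\D^c)$ and $(\D^c,\D)$ have the \iip. Then $(\C,\D)$ has a Cartan envelope
$(\A,\B\ms\pi)$ whose conditional expectation $\Delta$ satisfies
\[\Delta(\pi(v)^*a\,\pi(v))=\pi(v)^*\Delta(a)\pi(v)
\qquad(v\in\N(\C,\D),\ a\in\A).\]
\end{proposition}
\begin{proof}
By Lemma~\ref{abelian}, all pseudo-expectations for $(\C,\D)$ restrict to the
same $*$-homomorphism on $\D^c$. By Corollary~\ref{keycor}\eqref{keycor1}, there
is only one pseudo-expectation; call it $E$.

\medskip\noindent\textsc{Step 1: Normalizers as matrices.}
Let $Y$ be the set of characters of $I(\D)$ which do not annihilate $\iota(\D)$.
For $\rho\in Y$, the functional $\rho\circ E$ is a state on $\C$. Let
$(\pi_\rho,\H_\rho,\xi_\rho)$ be its GNS triple, and let
$\pi:=\bigoplus_{\rho\in Y}\pi_\rho$ act on $\H:=\bigoplus_{\rho\in Y}\H_\rho$.
The representation $\pi$ is faithful on $\D$, so the two ideal intersection
hypotheses show that it is faithful on $\D^c$, and then on $\C$. We identify $\C$
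with $\pi(\C)$.

Fix $\rho\in Y$ and write $\xi=\xi_\rho$. For $u\in\N(\C,\D)$, applying $\rho$ to
Corollary~\ref{keycor}\eqref{keycor2} shows that $\ip{u\xi,\xi}=0$ or
$|\ip{u\xi,\xi}|=\norm{u\xi}$. By the case of equality in the Cauchy--Schwarz
inequality,
\begin{equation}\label{dich}
\ip{u\xi,\xi}\neq0\quad\Longrightarrow\quad u\xi=\ip{u\xi,\xi}\,\xi.
\end{equation}
Suppose $v,w\in\N(\C,\D)$ and $c:=\ip{v\xi,w\xi}\neq0$. By~\eqref{dich},
$w^*v\xi=c\xi$, $v^*w\xi=\bar c\xi$ and $v^*v\xi=\norm{v\xi}^2\xi$. Since $vv^*$
and $ww^*$ lie in the abelian algebra $\D^c$,
\[|c|^2\,v\xi=vv^*ww^*v\xi=ww^*vv^*v\xi=c\,\norm{v\xi}^2\,w\xi.\]
Thus any two of the lines $\bbC v\xi_\rho$ (with $v\in\N(\C,\D)$, $\rho\in Y$ and
$v\xi_\rho\neq0$) are equal or orthogonal. By regularity they span $\H$, so
choosing a unit vector in each line gives an orthonormal basis for $\H$. We may
take each $\xi_\rho$ to be a basis vector, by~\eqref{dich} applied to some
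$u\in\D$ with $\rho(\iota(u))\neq0$.

Let $\P$ be the algebra of operators which are diagonal in this basis, and let
$\Delta$ be the faithful conditional expectation which takes a bounded operator
on $\H$ to its diagonal. A normalizer $v$ sends each basis vector to a multiple
of a basis vector, and so does $v^*$. So the matrix of $v$ has at most one
non-zero entry in each row and each column. It follows that $v^*v\in\P$ and
$\Delta(v^*Tv)=v^*\Delta(T)v$ for every bounded operator $T$. Hence
Lemma~\ref{generate} applies to
\[\B:=C^*(\Delta(\C))\quad\text{and}\quad\A:=C^*(\C\cup\B).\]
It remains to prove that $(\B,\D)$ has the \iip\ and that $\B$ is maximal abelian
in $\A$.

\medskip\noindent\textsc{Step 2: $(\B,\D)$ has the \iip.}
We first show that
\begin{equation}\label{kill}
K\idealin\B\text{ and }K\cap\D=\{0\}\quad\Longrightarrow\quad
K\xi_\rho=\{0\}\text{ for all }\rho\in Y.
\end{equation}
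By Lemma~\ref{inj}\eqref{inj2}, $(\B,\D)$ has a multiplicative
pseudo-expectation $\gamma$ vanishing on $K$. Then $\gamma\circ\Delta|_\C$ is a
pseudo-expectation for $(\C,\D)$, so it equals $E$. For $x\in\C$,
\[\rho(\gamma(\Delta(x)))=\rho(E(x))=\ip{x\xi_\rho,\xi_\rho}
=\ip{\Delta(x)\xi_\rho,\xi_\rho}.\]
So the multiplicative functionals $\rho\circ\gamma$ and
$b\mapsto\ip{b\xi_\rho,\xi_\rho}$ agree on $\Delta(\C)$, hence on $\B$.
Evaluating at $k^*k$ for $k\in K$ gives~\eqref{kill}.

Now let $K\idealin\B$ satisfy $K\cap\D=\{0\}$. For $v\in\N(\C,\D)$, let $K_v$ be
the ideal of $\B$ generated by $v^*Kv$. Then $vK_vv^*\subseteq K$, because
$v(v^*kv)bv^*=(vv^*)k(vbv^*)$ for $k\in K$ and $b\in\B$. If $d\in K_v\cap\D$, then
$vdd^*v^*\in K\cap\D$, so $vd=0$. Thus $d$ annihilates $K_v$ while belonging to
it, and $d=0$. Therefore~\eqref{kill} applies to $K_v$, and for $k\in K$,
\[\norm{kv\xi_\rho}^2=\ip{v^*k^*kv\,\xi_\rho,\xi_\rho}=0.\]
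The vectors $v\xi_\rho$ span $\H$, so $K=\{0\}$.

\medskip\noindent\textsc{Step 3: $\B$ is maximal abelian in $\A$.}
By Step~2 and Lemma~\ref{abelian}, $(\B,\D)$ has a unique pseudo-expectation
$\gamma$, which is a $*$-monomorphism. Any pseudo-expectation $F$ for $(\A,\D)$
restricts to $E$ on $\C$ and to $\gamma$ on $\B$, so $F(xb)=E(x)\gamma(b)$ for
$x\in\C$ and $b\in\B$. Since $\A=\cspan\C\B$, the faithful map
$\gamma\circ\Delta|_\A$ is the only pseudo-expectation for $(\A,\D)$. By
Lemma~\ref{faithful}, it is one-to-one on the relative commutant of $\D$ in $\A$.
If $a\in\A$ commutes with $\B$, then $a-\Delta(a)$ lies in that relative
commutant and is annihilated by $\gamma\circ\Delta$. Hence $a=\Delta(a)\in\B$.
\end{proof}

Here is the theorem of Pitts.

\begin{theorem}[{\cite[Section~3]{PsC}}]\label{main}
For a regular inclusion $(\C,\D)$, the following conditions are equivalent.
\begin{enumerate}
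\item\label{main1} There is a Cartan envelope for $(\C,\D)$.
\item\label{main2} $(\C,\D)$ has the \fup.
\item\label{main3} The algebra $\D^c$ is abelian, and $(\C,\D^c)$ and
$(\D^c,\D)$ have the \iip.
\end{enumerate}
If these conditions hold, then $(\C,\D)$ is weakly non-degenerate, and its Cartan
envelope has the following properties.
\begin{description}
\item[Uniqueness] Given Cartan envelopes $(\A_1,\B_1\ms\alpha_1)$ and
$(\A_2,\B_2\ms\alpha_2)$, there is exactly one $*$-isomorphism
$\psi:\A_1\to\A_2$ with $\psi\circ\alpha_1=\alpha_2$. It is regular and
$\psi(\B_1)=\B_2$.
\item[Minimality] Given a Cartan package $(\A,\B\ms\alpha)$, there is
$\fJ\idealin\A$ with $\fJ\cap\alpha(\C)=\{0\}$ such that
$(\A/\fJ,\B/(\fJ\cap\B)\ms q\circ\alpha)$ is a Cartan envelope for $(\C,\D)$,
where $q:\A\to\A/\fJ$ is the quotient map.
\end{description}
\end{theorem}

We prove the equivalences first. The uniqueness and minimality statements are
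proved after Proposition~\ref{universal}.

\begin{proof}[Proof of \eqref{main1}$\Rightarrow$\eqref{main2}]
Let $(\A,\B\ms\alpha)$ be a Cartan envelope with conditional expectation
$\Delta$, and identify $\C$ with $\alpha(\C)$. Let $\gamma:\B\to I(\D)$ be the
$*$-monomorphism given by Lemma~\ref{abelian}. Then $\gamma\circ\Delta$ is a
faithful pseudo-expectation for $(\A,\D)$, and any other agrees with it on
$\B=\B^c$. Since $\gamma(\B)\supseteq\iota(\D)$, the inclusion
$(I(\D),\gamma(\B))$ has the \iip. So Corollary~\ref{keycor}\eqref{keycor1},
applied to the regular inclusion $(\A,\B)$, shows that $\gamma\circ\Delta$ is the
only pseudo-expectation for $(\A,\D)$. Every pseudo-expectation for $(\C,\D)$
extends to $\A$, and therefore equals the faithful map $\gamma\circ\Delta|_\C$.
\end{proof}

This argument and Lemma~\ref{faithful} show that the relative commutant of
$\alpha(\D)$ in $\A$ is abelian. It contains the maximal abelian subalgebra $\B$,
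so for every Cartan envelope,
\begin{equation}\label{relcom}
\{a\in\A: a\alpha(d)=\alpha(d)a\text{ for all }d\in\D\}=\B.
\end{equation}

\begin{proof}[Proof of
\eqref{main2}$\Rightarrow$\eqref{main3}$\Rightarrow$\eqref{main1} and of weak
non-degeneracy]
Assume~\eqref{main2}. By Lemma~\ref{faithful}, $\D^c$ is abelian, and $(\D^c,\D)$
and $(\C,\D)$ have the \iip. Hence so does $(\C,\D^c)$, which
gives~\eqref{main3}. Proposition~\ref{exist} shows that \eqref{main3}
implies~\eqref{main1}. Finally, $\{x\in\C:x\D=\D x=\{0\}\}$ is an ideal of $\D^c$
meeting $\D$ trivially, so it is zero when~\eqref{main3} holds.
\end{proof}

To apply Lemma~\ref{generate} to arbitrary Cartan packages, we need the
invariance of their conditional expectations. This is well known from the
groupoid model, but it also follows from what has just been proved.

\begin{lemma}\label{cartaninv}
Let $(\A,\B)$ be a Cartan inclusion with faithful conditional expectation
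$\Delta$. Then $w^*w\in\B$ and $\Delta(w^*aw)=w^*\Delta(a)w$ for all
$w\in\N(\A,\B)$ and $a\in\A$.
\end{lemma}
\begin{proof}
Lemma~\ref{normalizer} gives $w^*w\in\B^c=\B$. As $(\A,\B)$ is a Cartan envelope
for itself, it satisfies conditions \eqref{main2} and~\eqref{main3} of
Theorem~\ref{main}. Let $(\A',\B'\ms\pi)$ be the envelope for $(\A,\B)$ given by
Proposition~\ref{exist}, with conditional expectation $\Delta'$. Let
$\gamma:\B'\to I(\B)$ be the $*$-monomorphism given by Lemma~\ref{abelian}. Both
$\gamma\circ\Delta'\circ\pi$ and $\gamma\circ\pi\circ\Delta$ are
pseudo-expectations for $(\A,\B)$, so $\Delta'\circ\pi=\pi\circ\Delta$. The
invariance of $\Delta$ now follows from that of $\Delta'$.
\end{proof}

\begin{proposition}\label{universal}
Let $(\A_1,\B_1\ms\alpha_1)$ be a Cartan package and $(\A_2,\B_2\ms\alpha_2)$ a
Cartan envelope for the regular inclusion $(\C,\D)$. There is exactly one
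$*$-homomorphism $\psi:\A_1\to\A_2$ with $\psi\circ\alpha_1=\alpha_2$. It is
surjective and regular, and $\psi(\B_1)=\B_2$.
\end{proposition}
\begin{proof}
Let $\Delta_i:\A_i\to\B_i$ be the conditional expectations. By
Lemma~\ref{inj}\eqref{inj1} there are $*$-homomorphisms $\gamma_i:\B_i\to I(\D)$
with $\gamma_i\circ\alpha_i|_\D=\iota|_\D$, and $\gamma_2$ is one-to-one by the
\iip. Since $(\C,\D)$ has a Cartan envelope, it has a unique pseudo-expectation
$E$, so
\begin{equation}\label{sameE}
\gamma_1\circ\Delta_1\circ\alpha_1=E=\gamma_2\circ\Delta_2\circ\alpha_2.
\end{equation}

\textit{Existence.} Embed $\C$ in $\M:=\A_1\oplus\A_2$ by
$x\mapsto\alpha_1(x)\oplus\alpha_2(x)$, and let
$\Delta:=\Delta_1\oplus\Delta_2$. The maps $\alpha_i$ are regular, so
Lemma~\ref{cartaninv} gives~\eqref{inv}, with $\P=\B_1\oplus\B_2$. Let $\A$ and
$\B$ be as in Lemma~\ref{generate}, and let $p_i:\A\to\A_i$ be the coordinate
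maps. By the definition of a package, $p_i(\A)=\A_i$ and $p_i(\B)=\B_i$.
By~\eqref{sameE}, the $*$-homomorphisms $\gamma_i\circ p_i|_\B$ agree on
$\Delta(\C)$, and so they are equal. For $a\in\A$, Lemma~\ref{generate} gives
$\Delta(a^*a)\in\B$, whence
\[\gamma_1\bigl(\Delta_1(p_1(a)^*p_1(a))\bigr)
=\gamma_2\bigl(\Delta_2(p_2(a)^*p_2(a))\bigr).\]
As $\gamma_2\circ\Delta_2$ is faithful, $\ker p_1\subseteq\ker p_2$. So there is a
surjective $*$-homomorphism $\psi:\A_1\to\A_2$ with $\psi\circ p_1=p_2$. It
satisfies $\psi\circ\alpha_1=\alpha_2$ and $\psi(\B_1)=\B_2$, and the latter
equality makes it regular.

\textit{Uniqueness.} Let $\psi':\A_1\to\A_2$ be any $*$-homomorphism with
$\psi'\circ\alpha_1=\alpha_2$. Then $\psi'(\B_1)$ commutes with $\alpha_2(\D)$,
so it lies in $\B_2$ by~\eqref{relcom}. Thus
$\gamma_2\circ\psi'\circ\Delta_1\circ\alpha_1$ is a pseudo-expectation for
$(\C,\D)$, and~\eqref{sameE} gives
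$\psi'\circ\Delta_1\circ\alpha_1=\Delta_2\circ\alpha_2$. So $\psi'$ is determined
on $\alpha_1(\C)\cup\Delta_1(\alpha_1(\C))$, which generates $\A_1$.
\end{proof}

\begin{proof}[Proof of Uniqueness and Minimality in Theorem~\ref{main}]
For two Cartan envelopes, Proposition~\ref{universal} gives $*$-homomorphisms in
both directions. By its uniqueness assertion, both compositions are identity
maps. This proves the uniqueness statement.

Given a Cartan package $(\A,\B\ms\alpha)$, choose a Cartan envelope
$(\A_2,\B_2\ms\alpha_2)$, let $\psi:\A\to\A_2$ be the map from
Proposition~\ref{universal}, and put $\fJ:=\ker\psi$. Since
$\psi\circ\alpha=\alpha_2$ is one-to-one, $\fJ\cap\alpha(\C)=\{0\}$. The induced
$*$-isomorphism $\A/\fJ\to\A_2$ carries $q(\B)=\B/(\fJ\cap\B)$ onto $\B_2$ and
carries $q\circ\alpha$ to $\alpha_2$. Hence
$(\A/\fJ,\B/(\fJ\cap\B)\ms q\circ\alpha)$ is a Cartan envelope for $(\C,\D)$.
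\end{proof}

\begin{thebibliography}{99}

\bibitem{BFPR} J.~H. Brown, A.~H. Fuller, D.~R. Pitts and S.~A. Reznikoff,
\emph{Regular ideals, ideal intersections, and quotients}, Integral Equations
Operator Theory \textbf{96} (2024).

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88,
American Mathematical Society, 2008.

\bibitem{HP} D.~Hadwin and V.~I. Paulsen, \emph{Injectivity and projectivity in
analysis and topology}, Sci. China Math. \textbf{54} (2011), 2347--2359.

\bibitem{Ha} M.~Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math.
Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{Ku} A.~Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38}
(1986), 969--1008.

\bibitem{KM} B.~K. Kwa\'sniewski and R.~Meyer, \emph{Aperiodicity: the almost
extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not.
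IMRN (2022); arXiv:2007.05409.

\bibitem{PI} D.~R. Pitts, \emph{Structure for regular inclusions. I}, J. Operator
Theory \textbf{78} (2017), 357--416.

\bibitem{PII} D.~R. Pitts, \emph{Structure for regular inclusions. II: Cartan
envelopes, pseudo-expectations and twists}, J. Funct. Anal. \textbf{281} (2021),
108993; arXiv:2006.00834.

\bibitem{PN} D.~R. Pitts, \emph{Normalizers and approximate units for inclusions
of $C^*$-algebras}, Indiana Univ. Math. J. \textbf{72} (2023), 1849--1866.

\bibitem{PsC} D.~R. Pitts, \emph{Pseudo-Cartan inclusions}, arXiv:2502.01975,
version dated September 10, 2026.

\bibitem{PZ} D.~R. Pitts and V.~Zarikian, \emph{Unique pseudo-expectations for
$C^*$-inclusions}, Illinois J. Math. \textbf{59} (2015), 449--483.

\bibitem{Re} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math.
Soc. Bull. \textbf{61} (2008), 29--63.

\end{thebibliography}

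\end{document}
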